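\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\qedsymbol}{\ensuremath{\blacksquare}}

\begin{document}

\title[Diffusion in random environment and the gambler's ruin]
{Diffusion in random environment and\\ the gambler's ruin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A diffusion in a Brownian environment is found at time $t$ near a point
$b_{\log t}$ determined by the environment. D. Cheliotis, confirming a
prediction of P. Le Doussal, C. Monthus, and D. Fisher, obtained the
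generating function of the number of sign changes of $b$ in $[1,x]$. We
give a short proof of his formula. The sign changes are the zeros of a
piecewise linear process built from the ranges of the two halves of the
environment. They renew, and the probability that one of them is followed
by an odd number of others in a given interval is the area of a triangle.
This probability determines the whole distribution.
\end{abstract}

\maketitle

\section{Introduction}

Let $\PP$ be the law on $\WW:=C(\RR)$ under which $w^+(t):=w(t)$ and
$w^-(t):=w(-t)$, $t\ge0$, are independent standard Brownian motions. Given
$w$, run the diffusion $\omega$ that starts at $0$ and has generator
$\frac12e^{w(x)}\frac{d}{dx}\big(e^{-w(x)}\frac{d}{dx}\big)$. The
motivation for this paper is the following result of S. Schumacher
\cite{SC} and T. Brox \cite{BR}, the continuous counterpart of a theorem
of Sinai \cite{SI}. Our proofs do not use it.

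\begin{fact}
For the process $b=b(w)$ defined below,
$(\omega_t-b_{\log t})/(\log t)^2\to0$ in probability as $t\to\infty$,
under the joint law of $w$ and $\omega$.
\end{fact}

P. Le Doussal, C. Monthus, and D. Fisher \cite{DMF} studied the sign
changes of $b$ by a non-rigorous renormalization argument. They found the
distribution of their number and their multiplicative renewal structure.
D. Cheliotis \cite{CH} proved the formula for the distribution, and
A. Devulder \cite{DE} later applied his results to persistence problems
for Sinai's walk. The proof in \cite{CH} is the only earlier one we know.
It starts from the Neveu--Pitman decomposition of the path into slopes
\cite{NP} and finds the law of the central slope with the renewal theorem.
It then derives an infinite system of integro-differential equations,
guesses a solution, and identifies it by regularity and uniqueness
arguments.

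The proof given here needs neither the slopes nor any differential
equation. It has three steps.
\begin{enumerate}
\item The sign of $b_x$ is that of $Z(x)$, a difference of two independent
variables which, by the gambler's ruin formula, are uniform on $[0,x]$.
\item After a zero $X$ of $Z$, the sign of $Z$ is that of
$\pm X+\widetilde Z$, where $\widetilde Z$ is an independent copy of $Z$.
\item Hence the zeros renew, and the number of them in $(X,Xy]$ is odd
with probability $\frac12(1-1/y)^2$. Summing geometric series gives the
formula.
\end{enumerate}

Step (1) is known. The criterion for the sign is H. Kesten's \cite{KE}.
A. Dembo, A. Guionnet, and O. Zeitouni \cite{DGZ} put it in the form of a
comparison of two uniform variables and used it to prove an aging formula.
The law of the truncated variable in \eqref{restart} below also occurs in
their argument. We define the same variables through the range of the
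path, and reprove what we need. Brownian motion indexed by its range was
studied by J.-P. Imhof \cite{IM} and P. Vallois \cite{VA}. Recovering the
law of the gaps from a parity probability, as in step (3), is the device
behind the ``independent interval approximation'' for zeros of Gaussian
processes \cite{MF,DHZ,MSBC}. Our contribution is step (2), which makes
that device exact here and supplies its input.

The rest of the introduction defines $b$ and states the results. Section
\ref{prelim} carries out step (1), and Section \ref{proofs} steps (2) and
(3). Three routine lemmata are proved in Section \ref{lemmata}.

\medskip

Let $x>0$. A point $v$ is an \textbf{$x$-minimum} of $w$ if there are
$\alpha<v<\beta$ such that $w\ge w(v)$ on $[\alpha,\beta]$ and
$w(\alpha),w(\beta)\ge w(v)+x$. An \textbf{$x$-maximum} of $w$ is an
$x$-minimum of $-w$. Let $\WW_1$ be the set of $w$ such that, for every
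$x>0$, the $x$-extrema form a locally finite set, unbounded in both
directions, in which minima and maxima alternate. We have $\PP(\WW_1)=1$
(Lemma \ref{discrete}).

\begin{definition}
For $w\in\WW_1$ and $x>0$, let $x_0\le0<x_1$ be the two consecutive
$x$-extrema that surround the origin. Then $b_x(w)$ is the one of them
that is an $x$-minimum.
\end{definition}

\subsection{Sign changes of $b$}

Write $k(x)$ for the number of sign changes of $b$ in $[1,x]$.

\begin{theorem}[Cheliotis \cite{CH}]
For $x\ge1$ and complex $z$ with $|z|<1$,
\begin{equation}\label{genfun}
\EE\big(z^{k(x)}\big)=c_1(z)\,x^{\lambda_1(z)}+c_2(z)\,x^{\lambda_2(z)},
\end{equation}
where
\[
\lambda_1(z)=\frac{-3+\sqrt{5+4z}}2,\qquad
\lambda_2(z)=\frac{-3-\sqrt{5+4z}}2,
\]
\[
c_1(z)=\frac{(z-1)/3-\lambda_2(z)}{\lambda_1(z)-\lambda_2(z)},\qquad
c_2(z)=\frac{\lambda_1(z)-(z-1)/3}{\lambda_1(z)-\lambda_2(z)}.
\]
\end{theorem}

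We also recover the following statements from \cite{CH}. The first follows
by setting $z=0$, and the second is established on the way to the Theorem.

\begin{corollary}
As $x\to\infty$,
$\PP(k(x)=0)\sim\big(\frac12+\frac{7\sqrt5}{30}\big)\,x^{-(3-\sqrt5)/2}$.
\end{corollary}

\begin{corollary}\label{ratios}
Let $X_1<X_2<\cdots$ be the points of $[1,\infty)$ where $b$ changes sign.
The ratios $r_n:=X_{n+1}/X_n$ are i.i.d., independent of $X_1$, and have
density $(r^{\lambda_1(0)-1}-r^{\lambda_2(0)-1})/\sqrt5$ on $[1,\infty)$.
\end{corollary}

\begin{corollary}\label{allz}
Formula \eqref{genfun} is valid for every
$z\in\mathbb{C}\setminus(-\infty,-5/4]$.
\end{corollary}

\section{Preliminaries}\label{prelim}

By a \textbf{path} we mean a continuous $f:[0,\infty)\to\RR$ with $f(0)=0$
that is unbounded above and below. For $x>0$ set
\[
\rho_x(f):=\inf\Big\{t:\max_{[0,t]}f-\min_{[0,t]}f>x\Big\},\qquad
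H_f(x):=\max_{[0,\rho_x(f)]}f .
\]
The ranges $f([0,t])$ are nested intervals containing $0$, and the one of
length $x$ is $[H_f(x)-x,H_f(x)]$. So $H_f(x)$ and $H_{-f}(x)=x-H_f(x)$
are both nondecreasing in $x$, and hence continuous.

Let $0<h<x$. If $H_f(x)>h$, the range of length $x$ contains $h$ but not
$h-x$. If $H_f(x)<h$, it contains $h-x$ but not $h$. Thus
\begin{equation}\label{ruin}
\begin{aligned}
H_f(x)>h&\ \Longrightarrow\ f\text{ hits $h$ before $h-x$},\\
H_f(x)<h&\ \Longrightarrow\ f\text{ hits $h-x$ before $h$}.
\end{aligned}
\end{equation}
For Brownian motion the events on the right have probabilities $1-h/x$ and
$h/x$. Therefore
\begin{equation}\label{uniform}
\text{if $f$ is a Brownian motion, $H_f(x)$ is uniform on $[0,x]$.}
\end{equation}

At time $\rho_x(f)$ the path is at an endpoint of its range, and it passes
beyond this endpoint at arbitrarily close later times. We say that $f$ is
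\textbf{at the top} or \textbf{at the bottom} at $x$, according to which
endpoint it is. The next lemma expresses the future of $H_f$ through the
remaining path.

\begin{lemma}\label{lrestart}
Suppose that $f$ is at the top at $x$, and let
$g:=f(\rho_x(f)+\cdot)-f(\rho_x(f))$. Then $H_g>0$ on $(0,\infty)$, and
for $y>x$,
\begin{equation}\label{restart}
H_f(y)-H_f(x)=H_g(y)\wedge(y-x).
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $g$ takes positive values at arbitrarily
small times. For the second, measure heights from $H_f(x)$, so that the
range of $f$ at time $\rho_x(f)$ is $[-x,0]$. If $H_g(y)\le y-x$, the
range $[H_g(y)-y,H_g(y)]$ of $g$ contains $[-x,0]$, so it is also the
range of $f$ of length $y$. If $H_g(y)>y-x$, then $g$ hits $y-x$ before
$-x$ by \eqref{ruin}, and at that moment the range of $f$ is $[-x,y-x]$.
\end{proof}

If $f$ is at the bottom at $x$, the lemma applied to $-f$ gives
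$H_{-g}>0$ and
\begin{equation}\label{restart2}
H_f(y)-H_f(x)=(y-x)-\big(H_{-g}(y)\wedge(y-x)\big).
\end{equation}
In particular, the right derivative of $H_f$ is $1$ at the top and $0$ at
the bottom.

For a pair of paths $g=(g^+,g^-)$ put $Z_g:=H_{g^-}-H_{g^+}$. For the
environment, write
\[
H^\pm:=H_{w^\pm},\qquad Z:=H^--H^+ .
\]
By symmetry and Brownian scaling, the processes $-Z$ and $Z(a\,\cdot)/a$,
$a>0$, have the same law as $Z$.

\begin{lemma}[Kesten's criterion]\label{kesten}
Let $w\in\WW_1$ be such that $w^+$ and $w^-$ are paths. If $Z(x)\neq0$,
then $\sgn b_x=\sgn Z(x)$.
\end{lemma}

\begin{proof}
Suppose that $Z(x)>0$, and pick $h$ with $H^+(x)<h<H^-(x)$. By
\eqref{ruin} there are $p<0<q$ such that
\[
w(p)=h,\qquad w(q)=h-x,\qquad h-x<w<h\ \text{ on }(p,q).
\]
No $v\in(p,q)$ is an $x$-minimum, since to the right of $v$ the function
$w$ falls to $w(q)<w(v)$ before it can reach $w(v)+x>h$. Looking to the
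left, we see in the same way that $v$ is not an $x$-maximum. Hence
$x_0\le p$ and $x_1\ge q$.

Assume that $x_1$ is an $x$-maximum. Then there is $\alpha<x_1$ with
$w\le w(x_1)$ on $[\alpha,x_1]$ and $w(\alpha)\le w(x_1)-x$. Let $v$
minimize $w$ on $[p,x_1]$. We have $w(p)=w(q)+x\ge w(v)+x$. We also have
$w(x_1)\ge w(v)+x$, because $w(x_1)\ge w(\alpha)+x\ge w(v)+x$ if
$\alpha\ge p$, and $w(x_1)\ge w(p)$ if $\alpha<p$. So $v$ is an
$x$-minimum in $(x_0,x_1)$, which is impossible. Thus $b_x=x_1>0$.

If $Z(x)<0$, the mirror image of this argument gives $b_x=x_0<0$.
\end{proof}

We need two more statements, which are proved in Section \ref{lemmata}.

\begin{lemma}\label{zeros}
Almost surely, $Z$ is linear with slope $1$ or $-1$ in a neighborhood of
each of its zeros in $(0,\infty)$, and the set of these zeros is
unbounded.
\end{lemma}

By Lemmata \ref{kesten} and \ref{zeros}, the sign changes of $b$ are
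almost surely the zeros of $Z$, and those in $[1,\infty)$ form an infinite
sequence $X_1<X_2<\cdots$ that tends to infinity. By \eqref{uniform}, a
fixed $x$ is almost surely not among them.

Let $\GG_x$ be the $\sigma$-field generated by the null sets and the two
stopped paths $w^\pm(\cdot\wedge\rho_x(w^\pm))$. Let $g_x=(g_x^+,g_x^-)$
be the pair of remaining paths,
\[
g_x^\pm:=w^\pm(\rho_x(w^\pm)+\cdot)-w^\pm(\rho_x(w^\pm)).
\]

\begin{lemma}[Strong Markov property]\label{markov}
If $X$ is a positive, finite stopping time of the filtration
$(\GG_x)_{x>0}$, then $g_X$ has the law of $(w^+,w^-)$ and is independent
of $\GG_X$.
\end{lemma}

The process $Z$ is continuous and adapted to $(\GG_x)$, and its zeros are
isolated. So each $X_n$ is a stopping time. The slope
$\eps_n\in\{-1,1\}$ of $Z$ at $X_n$ is a left derivative, so it is
$\GG_{X_n}$-measurable.

\section{Proof of the Theorem and the Corollaries}\label{proofs}

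Everything rests on the following observation.

\begin{lemma}\label{key}
For each $n\ge1$ there is a process $Z_n$, distributed as $Z$ and
independent of $\GG_{X_n}$, such that
\begin{equation}\label{sign}
\sgn\big(\eps_nZ(X_ny)\big)=\sgn\big(1+Z_n(y)\big)\qquad\text{for all }y>1.
\end{equation}
\end{lemma}

\begin{proof}
Write $X=X_n$, $\eps=\eps_n$, $g=g_X$, and take $u>X$. Suppose that
$\eps=1$. Then at $X$ the path $w^-$ is at the top and $w^+$ is at the
bottom. Since $Z(X)=0$, formulas \eqref{restart} and \eqref{restart2} give
\[
Z(u)=(a\wedge d)+(a'\wedge d)-d,
\]
where $a=H_{g^-}(u)$, $a'=H_{-g^+}(u)$, and $d=u-X$ are all positive. The
right side has the same sign as $a+a'-d$: the two are equal if $a,a'<d$,
and otherwise both are positive. As $a'=u-H_{g^+}(u)$, we have
$a+a'-d=X+Z_g(u)$.

The case $\eps=-1$ follows by exchanging $w^+$ and $w^-$. In both cases,
$\eps Z(u)$ has the sign of $X+\eps Z_g(u)$. Hence \eqref{sign} holds with
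\[
Z_n(y):=\eps Z_g(Xy)/X .
\]
Given $\GG_X$, the quantities $X$ and $\eps$ are constants, and $Z_g$ has
the law of $Z$ by Lemma \ref{markov}. By symmetry and scaling, so does
$Z_n$.
\end{proof}

\begin{proof}[Proof of the Theorem]
By \eqref{sign}, the ratio $r_n=X_{n+1}/X_n$ is the first $y>1$ with
$Z_n(y)=-1$. So its law does not depend on $n$, and it is independent of
the $\GG_{X_n}$-measurable variables $X_1,\dots,X_n$. Thus
$r_1,r_2,\dots$ are i.i.d.\ and independent of $X_1$. For $s>0$ put
\[
\phi(s):=\EE(r_1^{-s})<1,\qquad \psi(s):=\EE(X_1^{-s}),
\]
so that $\EE(X_n^{-s})=\psi(s)\phi(s)^{n-1}$. We will use three times the
identity
\begin{equation}\label{mellin}
\int_1^\infty sy^{-s-1}\,\PP(R\le y)\,dy=\EE(R^{-s}),
\end{equation}
which holds for any random variable $R\ge1$.

\smallskip
\emph{The ratios.} Fix $y>1$. The function $\eps_1Z$ is positive just
after $X_1$ and changes sign at each of the points $X_1r_1\cdots r_n$. By
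\eqref{sign}, up to the null event $\{Z_1(y)=-1\}$, the number of these
points in $(X_1,X_1y]$ is odd exactly when $Z_1(y)<-1$. By
\eqref{uniform}, $Z_1(y)/y$ has the law of $U-U'$, where $(U,U')$ is
uniform on the unit square. The part of the square where $U-U'<-1/y$ is a
right triangle with legs $1-1/y$. Therefore
\[
\sum_{n\ge1}(-1)^{n-1}\,\PP(r_1\cdots r_n\le y)
=\frac12\Big(1-\frac1y\Big)^2 .
\]
Apply \eqref{mellin} term by term, which is allowed since
$\sum_n\phi(s)^n<\infty$. We get
\[
\frac{\phi(s)}{1+\phi(s)}
=\frac12\Big(1-\frac{2s}{s+1}+\frac{s}{s+2}\Big)=\frac1{(s+1)(s+2)},
\]
that is,
\begin{equation}\label{phi}
\phi(s)=\frac1{s^2+3s+1}.
\end{equation}

\smallskip
\emph{The first sign change.} Let $m(x):=\EE\,k(x)=\sum_n\PP(X_n\le x)$.
By \eqref{mellin},
\[
\int_1^\infty sx^{-s-1}m(x)\,dx=\frac{\psi(s)}{1-\phi(s)}<\infty ,
\]
so the nondecreasing function $m$ is finite. Scaling gives
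$m(xy)=m(x)+m(y)$ for $x,y\ge1$. Hence $m(x)=c\log x$ for a constant $c$,
and the integral equals $c/s$. With \eqref{phi}, this yields
$\psi(s)=c(s+3)\phi(s)$. Since $X_1<\infty$, we have $\psi(0+)=1$. So
$c=1/3$ and
\begin{equation}\label{psi}
\psi(s)=\frac{s+3}{3(s^2+3s+1)}.
\end{equation}

\smallskip
\emph{The generating function.} Let $|z|<1$. Telescoping gives
\[
z^{k(x)}=1+(z-1)\sum_{n\ge1}z^{n-1}\mathbf 1_{\{X_n\le x\}} .
\]
By \eqref{mellin}, \eqref{phi}, and \eqref{psi},
\[
\int_1^\infty x^{-s-1}\,\EE\big(z^{k(x)}\big)\,dx
=\frac1s\Big(1+\frac{(z-1)\psi(s)}{1-z\phi(s)}\Big)
=\frac{s+3+(z-1)/3}{s^2+3s+1-z}.
\]
The roots of the last denominator are $\lambda_1(z)$ and $\lambda_2(z)$.
Their sum is $-3$. They are distinct and have negative real parts, because
$0<|5+4z|<9$. By partial fractions, the last expression equals
\[
\frac{c_1(z)}{s-\lambda_1(z)}+\frac{c_2(z)}{s-\lambda_2(z)}
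=\int_1^\infty x^{-s-1}
\big(c_1(z)x^{\lambda_1(z)}+c_2(z)x^{\lambda_2(z)}\big)\,dx .
\]
As functions of $\log x$, the two sides of \eqref{genfun} are bounded,
right continuous, and have the same Laplace transform. So they are equal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ratios}]
Independence was shown above. The integral of $r^{-s}$ against the stated
density is $1/\big((s-\lambda_1(0))(s-\lambda_2(0))\big)$, which agrees
with \eqref{phi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{allz}]
For every $s>0$ we have
$\PP(k(x)>n)\le\PP(r_1\cdots r_n\le x)\le x^s\phi(s)^n$. Since
$\phi(s)\to0$ as $s\to\infty$, the left side of \eqref{genfun} is an
entire function of $z$. The right side is analytic off $(-\infty,-5/4]$,
and the identity theorem applies.
\end{proof}

\section{Proofs of the lemmata}\label{lemmata}

\begin{proof}[Proof of Lemma \ref{zeros}]
We first check that, for any path $f$ and any $u_0>0$, the function $H_f$
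is piecewise linear on $[u_0,\infty)$ with slopes $0$ and $1$. Given
$u_j$, let $\sigma_j$ be the first time after $\rho_{u_j}$ at which $f$
visits the opposite endpoint of $f([0,\rho_{u_j}])$. Let $u_{j+1}>u_j$ be
the length of $f([0,\sigma_j])$. Only one endpoint of the range moves
during $[\rho_{u_j},\sigma_j]$, so $H_f$ is linear on $[u_j,u_{j+1}]$ with
slope $0$ or $1$. Moreover, $f$ oscillates by at least $u_0$ on each
interval $[\rho_{u_j},\rho_{u_{j+1}}]$. Continuity forces
$\rho_{u_j}\to\infty$, and so $u_j\to\infty$.

Thus $H^+$ has countably many corners, and they are determined by $w^+$.
Conditionally on $w^+$, each of them is a zero of $Z$ with probability
$0$, by \eqref{uniform} applied to $w^-$. The same holds for the corners
of $H^-$. So almost surely $Z$ is linear near each of its zeros, with
slope $-1$, $0$, or $1$. Slope $0$ would produce a rational zero, which
has probability $0$, again by \eqref{uniform}.

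By scaling, the probability that $Z$ has no zero in $[a,\infty)$ does not
depend on $a>0$. Letting $a\downarrow0$, we see that it equals the
probability that $Z$ has constant sign on $(0,\infty)$. Since
$\rho_x(w^\pm)\to0$ as $x\downarrow0$, the disjoint events
\[
\{Z>0\text{ on some }(0,\delta)\},\qquad
\{Z<0\text{ on some }(0,\delta)\}
\]
belong, up to null sets, to the germ $\sigma$-field of the planar Brownian
motion $(w^+,w^-)$. They are equally likely, so by Blumenthal's $0$--$1$
law both are null. Hence the zeros are almost surely unbounded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{markov}]
For constant $X$, apply the strong Markov property separately to the
independent Brownian motions $w^+$ and $w^-$. In general, let
$X^{(j)}:=2^{-j}(\lfloor2^jX\rfloor+1)$. Take $E\in\GG_X$ and a bounded
function $F$ of a pair of paths, continuous for locally uniform
convergence. We have $E\cap\{X^{(j)}=x\}\in\GG_x$ for each of the
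countably many values $x$ of $X^{(j)}$. Summing over them gives
\[
\EE\big(F(g_{X^{(j)}})\mathbf 1_E\big)=\PP(E)\,\EE\big(F(w^+,w^-)\big).
\]
Now $X^{(j)}\downarrow X$ and $x\mapsto\rho_x$ is right continuous, so
$g_{X^{(j)}}\to g_X$ locally uniformly. Bounded convergence finishes the
proof.
\end{proof}

The last lemma only serves to show that $b$ is well defined.

\begin{lemma}\label{discrete}
$\PP(\WW_1)=1$.
\end{lemma}

\begin{proof}
Almost surely $w^+$ and $w^-$ are paths, the minima of $w$ over disjoint
compact intervals with rational endpoints are different, and so are the
maxima. Fix such a $w$ and any $x>0$.

Let $v<v'$ be $x$-minima. Then $w(v)\ne w(v')$, and by symmetry we may
assume $w(v)>w(v')$. The point $\beta$ attached to $v$ must then lie in
$(v,v')$, so the maximum of $w$ over $[v,v']$ is at least $w(v)+x$. Any
point where it is attained is an $x$-maximum. Likewise, there is an
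$x$-minimum between any two $x$-maxima. In particular, $w$ oscillates by
at least $x$ between two $x$-extrema of the same kind. So the $x$-extrema
cannot accumulate, and they alternate.

Finally, arbitrarily far out in either direction there are
$\alpha<v<\beta$ with $w(v)\le0$ and $w(\alpha),w(\beta)\ge x$. A
minimizer of $w$ on $[\alpha,\beta]$ is then an $x$-minimum.
\end{proof}

\end{document}
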